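\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathrm{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spr}{\mathbf{Spr}}
\newcommand{\PN}{\mathrm{P}_G(\cN)}
\newcommand{\hPhi}{\hat\Phi}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
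\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathit{R}\mathrm{Hom}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Ext-groups on the nilpotent cone with modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar computed the Ext-groups between the perverse sheaves of the Springer correspondence, with coefficients of characteristic zero, from the cohomology of the flag variety. We extend his formula to coefficients of good characteristic $\ell$ in all degrees up to $2\ell-4$, and we show that this bound is optimal for every prime $\ell$.
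\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group, with Lie algebra $\fg$, nilpotent cone $\cN$, flag variety $\cB$, and Weyl group $W$. The last three depend only on the adjoint group, and we assume that the center of $G$ is connected unless stated otherwise. Let $k$ be a field of characteristic $\ell$, and let $\PN$ be the category of $G$-equivariant perverse $k$-sheaves on $\cN$. We study the groups $\Hom^n(F,F')=\Hom(F,F'[n])$ in the ordinary, \emph{non-equivariant}, derived category of $\cN$.

For $\ell=0$, Achar~\cite[Theorem~1.1]{a} constructed an exact functor $\Phi$ from $\PN$ to local systems on $\cB$, with an action of $W$, such that
\begin{equation}\label{eqn:achar}
\Hom^n(F,F')\simeq\Hom_W(\Gamma\Phi F,\ \Gamma\Phi F'\otimes\bH^n(\cB))
\end{equation}
whenever $F$ and $F'$ belong to the Springer correspondence. When $\ell$ divides $|W|$, the functor $\Phi$ can kill composition factors of the Springer sheaf, so it must be enlarged before one can ask for such a formula.

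To do this, we use all standard parabolic subgroups $W_I\subset W$ at once. Put
\[
Y_\Z=\bigoplus_I\Z[W/W_I],\qquad
\sH^\bullet=k\otimes\bigl(\End(Y_\Z)\otimes\bH^\bullet(\cB;\Z)\bigr)^W,\qquad A=\sH^0 .
\]
In Section~\ref{sect:exact} we recall a projective object $\bP=\bigoplus_I\bP_I$ of $\PN$ and show that $\End(\bP)=A$. Its summand $\bP_\varnothing$ is the Springer sheaf. Thus $\hPhi=\Hom(\bP,-)$ is an exact functor to right $A$-modules, and its component at $I=\varnothing$ is Achar's functor $\Gamma\Phi$. Let $\Spr\subset\PN$ be the Serre subcategory generated by the composition factors of $\bP_\varnothing$. For $F,F'\in\Spr$, put
\[
E^{a,q}(F,F')=\Ext^a_A(\hPhi F,\ \hPhi F'\otimes_A^L\sH^q),\qquad
E^n(F,F')=\bigoplus_{a+q=n}E^{a,q}(F,F').
\]
The index $a$ may be negative. If $\ell\nmid|W|$, then $A$ is Morita equivalent to $kW$, and $E^n(F,F')$ is the right-hand side of~\eqref{eqn:achar}.

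We call $G$ \emph{classical of size $m$} if it has type $A_{m-1}$, $B_m$, $C_m$ or $D_m$. We put $\epsilon=1$ in type $A$, and $\epsilon=2$ in the other three types.

\begin{thm}\label{thm:main}
Suppose that $\ell$ is zero or a good prime for $G$. Then $\hPhi$ is an equivalence from $\Spr$ to finite-dimensional right $A$-modules, and the following hold.
\begin{enumerate}
\item For $F,F'\in\Spr$, there is a natural spectral sequence with second page $E^{a,q}(F,F')$ converging to $\Hom^{a+q}(F,F')$.
\item For $F,F'\in\Spr$, there is a natural isomorphism
\begin{equation}\label{eqn:main}
\Hom^n(F,F')\simeq E^n(F,F')\qquad\text{for all $n\le 2\ell-4$.}
\end{equation}
If $\ell\nmid|W|$, there is such an isomorphism for all $n$.
\item Let $G$ be classical of size $m\ge\ell>0$, and suppose that the remainder $b$ of $m$ modulo $\ell$ satisfies $\epsilon b<\ell-1$. Then there is an $F\in\Spr$ with
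\[
\dim\Hom^n(F,F)<\dim E^n(F,F)\qquad\text{for $n=2\ell-3$ and $n=2\ell-2$.}
\]
\end{enumerate}
\end{thm}

Part~(3) applies to $\GL_\ell$, so the bound in part~(2) is optimal for every prime. One might also hope for a version of~\eqref{eqn:achar} at the level of dg algebras. The next result rules this out, with no condition on the remainder $b$.

\begin{thm}\label{thm:nonformal}
Let $G$ be classical, and let $\ell$ be an odd prime dividing $|W|$. Then the dg algebra $\RHom(\bP_\varnothing,\bP_\varnothing)$ is not formal.
\end{thm}

Both failures come from the Chern classes of $\GL_\ell$. On the intersection cohomology complex of the regular orbit, $c_{\ell-1}$ acts as a nonzero Yoneda extension class. That class must therefore vanish when equivariance is forgotten.

With coefficients of characteristic zero, the equivariant counterpart of~\eqref{eqn:achar} goes back to Lusztig~\cite{l1,l2}. It was strengthened to a formality theorem by Rider~\cite{r} and Rider--Russell~\cite{rr}. The modular Springer correspondence is due to Juteau~\cite{j}, and the projective objects $\bP_I$ come from Achar--Mautner~\cite{am}. The equivalence in Theorem~\ref{thm:main} is only a tool here. For $\GL_m$, the description of $\PN$ by a Schur algebra is Mautner's theorem~\cite{m}; for related block decompositions, see~\cite{ahjr}. Our use of Galois weights modulo $\ell$ is in the spirit of Cirici--Horel~\cite{ch}. Weights bound $q$ rather than $a+q$, so an additional argument is needed to reach $2\ell-4$.

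The positive results are proved in Sections~\ref{sect:exact}--\ref{sect:low}, and the negative ones in Sections~\ref{sect:chern}--\ref{sect:optimal}. We do not determine all pairs $(G,\ell)$ for which~\eqref{eqn:main} holds in every degree. For bad primes, we compute Ext-groups only between the sheaves $\bP_I$ (Proposition~\ref{prop:ext}).

\section{Preliminaries}

\subsection{General conventions}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. For a set $I$ of simple reflections, let $P_I$ and $L_I$ be the corresponding parabolic and Levi subgroups. We write $\Hom^\bullet_H$ and $\RHom_H$ for morphisms in the $H$-equivariant derived category.

Suppose that a finite-dimensional algebra $\Lambda$ acts on an $H$-equivariant perverse sheaf $X$. Then $X$ is a perverse sheaf of $\Lambda$-modules, namely the cokernel of the usual map $\Lambda\otimes\Lambda\otimes X\to\Lambda\otimes X$. Using an injective resolution over $\Lambda$, we regard $\RHom_H(X,X)$ as a dg algebra receiving a homomorphism from $\Lambda$. In particular, it is a complex of $\Lambda$-bimodules. If $\Lambda=kC$ is a group algebra, then
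\[
\Hom^\bullet_{H\times C}(X,X)=\bH^\bullet(C;\RHom_H(X,X)),
\]
where $C$ acts on the coefficients by conjugation.

\subsection{Induction and restriction}

Let $P$ be a parabolic subgroup with Levi factor $M$, and let $u:\fp\to\fg$ and $q:\fp\to\mathfrak m$ be the natural maps. Parabolic induction $\Ind_P$ has left adjoint ${}'\!\Res_P=q_!u^*$ and right adjoint $\Res_P=q_*u^!$. On nilpotent cones, all three functors are t-exact~\cite[\S3]{am}. If $\bar P$ is the opposite parabolic, Braden's hyperbolic localization theorem~\cite{br} gives
\begin{equation}\label{eqn:braden}
\Res_P\simeq{}'\!\Res_{\bar P}.
\end{equation}

\subsection{Permutation modules}\label{subsect:perm}

Let $Y=k\otimes Y_\Z$, so that $A=\End_W(Y)$. Let $\cY$ be the category of direct summands of finite sums of copies of $Y$. It is closed under duals and tensor products, since intersections of parabolic subgroups of $W$ are parabolic. For $X\in\cY$, the $A$-bimodule
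\[
\la X\ra=\Hom_W(Y,X\otimes Y)
\]
is projective on each side, and composition gives $\la X\ra\otimes_A\la X'\ra\simeq\la X\otimes X'\ra$.

Right $A$-modules are the same as contravariant linear functors on $\cY$. For a standard Levi subgroup $M$, define exact functors between $A_M$-modules and $A$-modules by
\[
(\up N)(X)=N(\res X),\qquad(\dn N)(X)=N(\ind X).
\]
On representable functors these are $\ind$ and $\res$, respectively, so they preserve projectives. The identity functor is a direct summand of $\dn\up$. If $\ell\nmid[W:W_M]$, the identity is also a direct summand of $\up\dn$, and a $kW$-module lies in $\cY$ as soon as its restriction lies in $\cY_M$.

\begin{lem}\label{lem:levi}
If $\ell$ is zero or good, there is a standard Levi subgroup $M$, all of whose simple factors have type $A$, such that $\ell\nmid[W:W_M]$. The algebra $A$ has finite global dimension.
\end{lem}
\begin{proof}
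We may assume that $W$ is irreducible and that $\ell$ divides $|W|$. If $G$ is classical of size $m$, take $W_M=\fS_m$. The remaining cases are $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$, and there we take $W_M=\fS_\ell$. The algebra $A_M$ is Morita equivalent to a Schur algebra $S(n,n)$, which has finite global dimension~\cite{do}. Every $A$-module $N$ is a summand of $\up\dn N$, so $A$ has finite global dimension too.
\end{proof}

\subsection{The Koszul complex}\label{subsect:koszul}

Suppose that $W$ is irreducible and that $\ell$ is a good prime dividing $|W|$. Let $V$ be the permutation representation $k^m$ in type $A_{m-1}$, and the weight lattice tensored with $k$ otherwise. Let $S=\bigoplus S^j$ be its symmetric algebra.

Each $S^j$ lies in $\cY$. In the classical types, this is because $\fS_m$ permutes the monomials, with Young subgroups as stabilizers. In type $E$, the subgroup $\fS_\ell$ lies in the Weyl group of a root subsystem $A_5$ (for $E_6$) or $A_7$ (for $E_7$ and $E_8$). The discriminant of this subsystem is prime to $\ell$, so its span splits off from $V$. Hence $V|_{\fS_\ell}$ is a summand of the sum of $k^\ell$ and a trivial module, and the same argument applies.

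Our hypotheses exclude torsion primes, so the following facts hold~\cite{de}. Invariants of $W_I$ in the symmetric algebra commute with reduction modulo $\ell$. The ring $S^W$ is polynomial on generators $f_i$ of the usual degrees $d_i$. Each $S^{W_I}$ is free over $S^W$, with quotient $S^{W_I}/(f_i)=\bH^\bullet(G/P_I;k)$.

Form the Koszul complex
\[
K=S\otimes\textstyle\bigwedge(\xi_i),\qquad d\xi_i=f_i .
\]
Give $V$ weight $1$ and degree $2$, and give $\xi_i$ weight $d_i$ and degree $2d_i-1$. The weight $w$ part $K_w$ is a complex in $\cY$, in degrees between $0$ and $2w$. By the facts above, the algebra homomorphism $\la S\ra\to\sH^\bullet$ induces quasi-isomorphisms of bimodules
\begin{equation}\label{eqn:koszul}
\la K_w\ra\simeq\sH^{2w}[-2w].
\end{equation}

\subsection{Brauer quotients}

For an $\ell$-subgroup $Q\subset W$, the Brauer quotient $X(Q)$ is the quotient of $X^Q$ by the transfers from proper subgroups of $Q$. If $Q$ permutes a basis of $X$, the fixed basis vectors form a basis of $X(Q)$. On $\cY$, this functor commutes with tensor products. A map between summands of permutation modules is split injective if it is injective on all Brauer quotients~\cite[\S6]{bo}. Splitting off the lowest term of a complex repeatedly gives the following.

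\begin{lem}\label{lem:brauer}
Let $X$ be a bounded complex in $\cY$. If every $X(Q)$ is acyclic in degrees less than $n$, then $X$ is homotopy equivalent to a bounded complex in $\cY$ concentrated in degrees at least $n$.\qed
\end{lem}

\section{The Functor $\hPhi$}\label{sect:exact}

In this section, we compute the Ext-algebra of $\bP$ and identify $\Spr$ with the category of $A$-modules. Let $\pi_I:\tilde\fg_I=G\times_{P_I}\fp_I\to\fg$ be the partial Grothendieck--Springer map, and put
\[
\bG_I=\pi_{I*}k[\dim\fg],\qquad\bP_I=\bG_I|_\cN[-\dim T],\qquad\bG=\bigoplus_I\bG_I .
\]
The sheaf $\bG_I$ is perverse, since $\pi_I$ is small. The sheaf $\bP_I$ is induced from the shifted constant sheaf on the nilpotent cone of $L_I$. It is a projective object of $\PN$ by~\cite[\S5]{am}, because $L_I$ has connected center.

The next lemma also follows from the autoequivalence constructed in~\cite{am}.

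\begin{lem}\label{lem:restrict}
For $H=1$ or $G$, restriction to $\cN$ induces a quasi-isomorphism $\RHom_H(\bG,\bG)\to\RHom_H(\bP,\bP)$.
\end{lem}
\begin{proof}
Let $X$ be the extension by zero of $\bG|_{\fg\smallsetminus\cN}$. We must show that $\RHom_H(\bG_I,X)=0$, and it is enough to treat $H=1$. Up to shift, this complex is the cohomology of $G/P_I$ with coefficients in an equivariant complex whose fiber is $R\Gamma(\mathfrak l_I,\Res_{P_I}X)$. As $\Res_{P_I}X$ is conic, that fiber is its stalk at $0$. By~\eqref{eqn:braden}, the stalk is the compactly supported cohomology of $X$ on the opposite nilradical. This vanishes because the nilradical lies in $\cN$.
\end{proof}

\begin{prop}\label{prop:ext}
For every field $k$, there are isomorphisms of graded algebras
\[
\Hom^\bullet(\bP,\bP)\simeq\Hom^\bullet(\bG,\bG)\simeq\sH^\bullet .
\]
For $G=\GL_m$, we also have $\Hom^\bullet_G(\bG,\bG)\simeq\la k[x_1,\dots,x_m]\ra$.
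\end{prop}
\begin{proof}
We first use integer coefficients. On $\fg_{\rm rs}=(G/T\times\ft_{\rm reg})/W$, the complex $\bG$ is the shifted local system attached to $Y_\Z$. Restriction to the orbit of a point $v\in\ft_{\rm reg}$ is an algebra homomorphism
\begin{equation}\label{eqn:generic}
\Hom^\bullet(\bG,\bG)\to\End(Y_\Z)\otimes\bH^\bullet(G/T;\Z).
\end{equation}
Its image consists of $W$-invariants, since it factors through invariant classes on $G/T\times\ft_{\rm reg}$ and $\ft_{\rm reg}$ is connected. The $(I,J)$-block of the invariants is
\[
\bigoplus_{w\in W_I\backslash W/W_J}\bH^\bullet(G/T;\Z)^{W_w},\qquad W_w=W_I\cap wW_Jw^{-1}.
\]

The $(I,J)$-block of the source is, in degree $q$, the Borel--Moore homology group of $Z=\tilde\fg_I\times_\fg\tilde\fg_J$ in degree $2\dim\fg-q$~\cite[\S8.6]{cg}. Stratify $Z$ by the relative position $w$. The stratum $Z_w$ is a vector bundle over $G/(P_I\cap{}^wP_J)$, of total dimension $\dim\fg$. Its Borel--Moore homology is therefore $\bH^\bullet(G/L_w;\Z)$, where $L_w=L_I\cap{}^wL_J$. This is free and concentrated in even degrees, so these groups are the subquotients of a filtration of the source.

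Over $\fg_{\rm rs}$, the strata are the connected components of $Z$. Hence~\eqref{eqn:generic} is triangular, and its diagonal entries are the pullback maps
\[
\bH^\bullet(G/L_w;\Z)\to\bH^\bullet(G/T;\Z)^{W_w}.
\]
These are isomorphisms~\cite{bgg}. All groups involved are free, so we may tensor with $k$. The first isomorphism is Lemma~\ref{lem:restrict}.

The equivariant statement is proved in the same way, using $\bH^\bullet(BL;\Z)=\Z[x_1,\dots,x_m]^{W_L}$ for Levi subgroups $L\subset\GL_m$.
\end{proof}

Let $\Psi=-\otimes_A\bP$ be the right exact functor left adjoint to $\hPhi$. As $\bP$ is projective, $\hPhi\Psi\simeq\mathrm{id}$. For a standard parabolic $P$ with Levi factor $M$, we have
\begin{equation}\label{eqn:ind}
\Ind_P\circ\Psi_M\simeq\Psi\circ\up .
\end{equation}
Indeed, both sides are right exact, and $\Ind_P\bG^M_I=\bG_I$. The two sides agree on morphisms between projectives because these are determined over $\fg_{\rm rs}$, where $\Ind_P$ is induction of Weyl group representations.

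\begin{thm}\label{thm:equiv}
If $\ell$ is zero or good, then $\Psi$ is exact, and it is an equivalence from finite-dimensional right $A$-modules to $\Spr$, inverse to $\hPhi$.
\end{thm}
\begin{proof}
Take $M$ as in Lemma~\ref{lem:levi}. Both $\mathrm P_M(\cN_M)$ and the category of $A_M$-modules have one simple object for each nilpotent orbit of $M$. So $\bP^M$ is a projective generator, and $\Psi_M$ is an equivalence. By~\eqref{eqn:ind}, $\Psi$ is a direct summand of $\Ind_P\circ\Psi_M\circ\dn$. Hence it is exact.

Let $D$ be a simple $A$-module. Every nonzero quotient of $\Psi D$ has nonzero image under $\hPhi$, since $\Psi D$ is a quotient of $\bP$. The same is true of every nonzero subobject $X$. Indeed, $X$ embeds in an object induced from $P$, so ${}'\!\Res_PX\ne0$. By~\eqref{eqn:braden}, $\Hom(\Ind_{\bar P}\bP^M,X)\ne0$, and $\Ind_{\bar P}\bP^M$ is a sum of sheaves isomorphic to various $\bP_J$. Since $\hPhi\Psi D=D$ is simple, it follows that $\Psi D$ is simple.

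By the five lemma, $\Psi\hPhi X\to X$ is an isomorphism whenever all composition factors of $X$ have the form $\Psi D$. So the essential image of $\Psi$ is the Serre subcategory generated by the composition factors of $\bP$. Finally, $k[W/W_I]$ embeds in $kW$, so $\bP_I$ embeds in $\bP_\varnothing$. This subcategory is therefore $\Spr$.
\end{proof}

\section{Ext-Groups in Low Degrees}\label{sect:low}

In this section, we prove parts~(1) and~(2) of Theorem~\ref{thm:main}. Let $\cE=\RHom(\bP,\bP)$. Taking finite projective resolutions of $\hPhi F$ and $\hPhi F'$ and applying Theorem~\ref{thm:equiv}, we obtain
\begin{equation}\label{eqn:rhom}
\RHom(F,F')\simeq\RHom_A(\hPhi F,\ \hPhi F'\otimes^L_A\cE)\qquad(F,F'\in\Spr).
\end{equation}
The same holds equivariantly, with $\cE_G=\RHom_G(\bP,\bP)$ in place of $\cE$.

Filtering $\cE$ by truncations gives the spectral sequence of part~(1). Its edge map $E^{n,0}(F,F')\to\Hom^n(F,F')$ is the natural map on Yoneda extension classes.

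If $\ell\nmid|W|$, then $A$ is separable. So $\cE$ is isomorphic to $\sH=\bigoplus\sH^q[-q]$ in the derived category of bimodules, and~\eqref{eqn:main} holds for all $n$. From now on, $\ell$ is positive.

\begin{lem}\label{lem:weights}
For $0\le j\le\ell-2$, there is a morphism $\sH^{2j}[-2j]\to\cE$ in the derived category of $A$-bimodules inducing the identity on $H^{2j}$.
\end{lem}
\begin{proof}
We may assume that $k=\F_\ell$, and use \'etale sheaves for the split form of $G$ over $\Q$. Take $v$ rational in~\eqref{eqn:generic}. That map is then Galois-equivariant, and it remains injective modulo $\ell$. So there is a Galois element $\sigma$ acting on $\sH^{2j}$ by $\zeta^j$, where $\zeta$ generates $\F_\ell^\times$. The whole Galois group acts trivially on $A$, so the $A$-action on $\bP$ descends to $\Q$. Thus $\sigma$ acts on $\cE$ in the derived category of bimodules.

The obstruction to the desired morphism is a $\sigma$-invariant element of the group $\Hom(\sH^{2j}[-2j],\tau_{<2j}\cE[1])$. The eigenvalues of $\sigma$ on this group are among the $\zeta^{i-j}$ with $0\le i<j$. None of these equals $1$.
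\end{proof}

The rows $q\ge2\ell-2$ can contribute to total degrees below $2\ell-3$, through negative values of $a$. We show that these contributions come from products of classes of small weight.

\begin{prop}\label{prop:products}
In the setting of Section~\ref{subsect:koszul}, there are complexes $K'_w$ in $\cY$, almost all zero, with the following properties.
\begin{enumerate}
\item $K'_w$ is a direct sum of tensor products of subcomplexes of various $K_j$ with $j\le\ell-2$. In each summand, the weights $j$ add up to $w$.
\item The cone of the multiplication map $K'_w\to K_w$ is homotopy equivalent to a bounded complex in $\cY$ concentrated in degrees at least $2\ell-3$.
\end{enumerate}
\end{prop}
\begin{proof}
For $w\le\ell-2$, take $K'_w=K_w$. Suppose that $w\ge\ell-1$. Put $J_1=\{i\mid d_i\le\ell-2\}$ and $K^1=S\otimes\bigwedge(\xi_i:i\in J_1)$. The quotient $K/K^1$ is concentrated in degrees at least $2\ell-3$. It therefore suffices to prove~(2) for a map $K'_w\to K^1_w$.

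In type $E$, the only $d_i\le\ell-2$ is $2$. So $K^1_w$ is concentrated in degrees at least $2w-1\ge2\ell-3$, and we take $K'_w=0$.

Let $G$ be classical of size $m$, and let $b$ be the remainder of $m$ modulo $\ell$. We take $f_i=e_i(x_1^\epsilon,\dots,x_m^\epsilon)$, where $e_i$ is the elementary symmetric function. The exception is $f_m=x_1\cdots x_m$ in type $D$, but $m\notin J_1$ because $m\ge\ell$. Put
\[
K^0=S\otimes\textstyle\bigwedge(\xi_i:i\in J_1,\ i\le b),\qquad J_2=\{i\in J_1\mid i>b\}.
\]
For $i\in J_2$, let $U_i\in\cY$ be the span of the monomials occurring in $f_i$. Let $\kappa_i\subset K_{d_i}$ be the two-term subcomplex $[k\xi_i\to U_i]$. Define
\[
K'_w=\bigoplus K^0_u\otimes\bigotimes_{i\in J}\kappa_i ,
\]
where the sum is over $u\le\ell-2$ and $J\subset J_2$ with $u+\sum_{i\in J}d_i=w$.

We check the hypothesis of Lemma~\ref{lem:brauer} for the cone of $K'_w\to K^1_w$. Every $\ell$-subgroup is conjugate to a subgroup $Q\subset\fS_m$. The ring $S(Q)$ is polynomial, generated by the products of the variables in each $Q$-orbit. Let $x'_1,\dots,x'_{b'}$ be the fixed variables, so that $b'\equiv b\pmod\ell$. Every other orbit has at least $\ell$ elements. So for $i\in J_1$, the image of $f_i$ in $S(Q)$ is $e_i(x_1'^{\,\epsilon},\dots,x_{b'}'^{\,\epsilon})$. These images for $i\le b'$ form a regular sequence. In particular, $K^0_u(Q)$ has cohomology only in degree $2u$.

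Suppose first that $b'>b$, so that $b'\ge\ell$. Then all the $f_i$ with $i\in J_1$ form a regular sequence in $S(Q)$, and $\kappa_i(Q)$ has cohomology only in degree $2d_i$. Both $K'_w(Q)$ and $K^1_w(Q)$ therefore have cohomology only in degree $2w$. The cone is acyclic in degrees less than $2w-1$, and $2w-1\ge2\ell-3$.

Suppose next that $b'=b$. For $i\in J_2$ we have $b<i<\ell$, so there is no $Q$-stable set of $i$ variables. Hence $U_i(Q)=0$ and
\[
K^1(Q)=K^0(Q)\otimes\textstyle\bigwedge(\xi_i:i\in J_2).
\]
The map identifies $K'_w(Q)$ with the direct summand of $K^1_w(Q)$ given by the terms $K^0_u(Q)\prod_{i\in J}\xi_i$ with $u\le\ell-2$. The remaining terms have $u\ge\ell-1$, so their cohomology lies in degrees at least $2\ell-2$.
\end{proof}

Say that a complex of $A$-bimodules has \emph{amplitude at least $n$} if, as a complex of left modules, it is quasi-isomorphic to a bounded complex of projectives in degrees at least $n$. This property is preserved by extensions.

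\begin{prop}\label{prop:roof}
If $\ell$ is good, there are morphisms $\cE\leftarrow\cK\to\sH$ in the derived category of $A$-bimodules whose cones have amplitude at least $2\ell-3$.
\end{prop}
\begin{proof}
Suppose first that we are in the setting of Section~\ref{subsect:koszul}. Put $\cK=\bigoplus_w\la K'_w\ra$. By~\eqref{eqn:koszul}, multiplication gives maps $\alpha_w:\la K'_w\ra\to\sH^{2w}[-2w]$. Their cones have the required amplitude by Proposition~\ref{prop:products}.

Each tensor factor of a summand of $\la K'_w\ra$ maps to some $\sH^{2j}[-2j]$ with $j\le\ell-2$, and hence to $\cE$ by Lemma~\ref{lem:weights}. Multiplying in the dg algebra $\cE$, we obtain $\beta_w:\la K'_w\ra\to\cE$. Its source lies in degrees at most $2w$, so $\beta_w$ factors uniquely through $\tau_{\le2w}\cE$. The composite with $\tau_{\le2w}\cE\to\sH^{2w}[-2w]$ is determined by its effect on $H^{2w}$. That effect is multiplication in $\sH^\bullet$, so the composite is $\alpha_w$. Consequently, the cone of $\sum\beta_w$ is an iterated extension of the cones of the $\alpha_w$, and it has the required amplitude.

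If $\ell\nmid|W|$, take $\cK=\sH\simeq\cE$. In both cases, $\sH$ has amplitude at least $0$, and hence so do $\cE$ and $\cK$. In general, $A$, $\sH$ and $\cE$ are tensor products over the simple factors of $G$. The tensor product of the complexes $\cK$ for these factors then has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\mathcal C$ has amplitude at least $2\ell-3$, then $\RHom_A(N,N'\otimes_A^L\mathcal C)$ is acyclic in degrees less than $2\ell-3$, for all modules $N$ and $N'$. So both morphisms of Proposition~\ref{prop:roof} induce isomorphisms in degrees $n\le2\ell-4$ after applying $\RHom_A(\hPhi F,\hPhi F'\otimes^L_A-)$. Now use~\eqref{eqn:rhom}.
\end{proof}

\section{Action of the Chern Classes}\label{sect:chern}

In this section, $G=\GL_\ell$. Let $c_i\in\bH^{2i}(BG;k)$ be the Chern classes, and let $S=k[x_1,\dots,x_\ell]$. Let $C\subset W=\fS_\ell$ be generated by an $\ell$-cycle, let $t\in\bH^2(C;k)$ be the Chern class of a faithful character, and put $\Sigma=\sum_{g\in C}g\in kC$.

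The group $C$ is its own centralizer in $W$. For the conjugation action, Tate cohomology is therefore
\[
\hat\bH^{2j}(C;kW)=t^j\,kC,
\]
and this equals $\bH^{2j}(C;kW)$ for $j>0$.

For $H\subset G\times\Gm$, where $\Gm$ scales $\fg$, put $R_H=\Hom^\bullet_{H\times C}(\bG_\varnothing,\bG_\varnothing)$. Here $C$ acts trivially on $\fg$, and acts on the sheaf through $W$. There is a ring homomorphism $\iota:\bH^\bullet(C;kW)\to R_H$. The transfers from $H$ to $H\times C$ form an ideal of $R_H$.

\begin{prop}\label{prop:chern}
Modulo transfers in $R_G$, we have
\[
c_i\equiv0\quad(0<i<\ell-1),\qquad c_{\ell-1}\equiv-\iota(t^{\ell-1}\Sigma).
\]
\end{prop}

The proof compares the scaling action with the Weyl group action at a regular eigenvector in the sense of Springer~\cite{sp}.

\begin{proof}
Let $H=G\times\Gm$ and $\mathbb H=\Hom^\bullet_H(\bG_\varnothing,\bG_\varnothing)$. By the stratification in the proof of Proposition~\ref{prop:ext}, the integral version of $\mathbb H$ is free over $\bH^\bullet(B\Gm;\Z)=\Z[\hbar]$. Its quotient by $\hbar$ is $\Z W\ltimes\Z[x_1,\dots,x_\ell]$.

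Lusztig identified its complexification with the graded Hecke algebra~\cite{l1,l2}. For a suitable sign of $\hbar$, the relations are $x_{i+1}=s_ix_is_i+\hbar s_i$, and $s_ix_j=x_js_i$ for $j\ne i,i+1$. They hold integrally because there is no torsion. Thus $\mathbb H$ is the degenerate affine Hecke algebra over $k[\hbar]$, and $c_i$ acts as $e_i(x)$.

\emph{Step 1.} For $0<j<\ell$, the $kC$-module $S^j$ is free, since $C$ fixes no monomial of degree $j$. Hence $\mathbb H/kW[\hbar]$ is free over $kC$ in degrees less than $2\ell$. This quotient is the cohomology of the cone of
\[
\bigoplus_j\hbar^j\,kW[-2j]\to\RHom_H(\bG_\varnothing,\bG_\varnothing).
\]
So in these degrees the $C$-cohomology of the cone consists of transfers of classes coming from $\mathbb H$. For $0<i<\ell$, we may therefore write
\begin{equation}\label{eqn:expand}
c_i=\sum_{j=0}^i\hbar^{i-j}\iota(\gamma_j)+\tr(h)\quad\text{in $R_H$,}
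\end{equation}
with $\gamma_j\in\bH^{2j}(C;kW)$ and $h\in\mathbb H$. Let $t^jg_j$, with $g_j\in kC$, be the image of $\gamma_j$ in Tate cohomology. Forgetting $\Gm$-equivariance gives $c_i\equiv\iota(t^ig_i)$ in $R_G$, so we must find $g_i$.

\emph{Step 2.} Take $i=\ell-1$, and forget $C$-equivariance in~\eqref{eqn:expand}. This gives
\[
e_{\ell-1}(x)=\hbar^{\ell-1}\gamma_0+\sum_{g\in C}ghg^{-1}\quad\text{in $\mathbb H$.}
\]
Apply the homomorphism $\mathbb H\to kW$ that is the identity on $W$, sends $\hbar$ to $1$, and sends $x_j$ to the Jucys--Murphy element $\sum_{j'<j}(j'\,j)$. It sends $e_{\ell-1}(x)$ to the sum of all $\ell$-cycles~\cite{ju}. Now project to $kC$, which kills sums of the form $\sum_{g\in C}gyg^{-1}$. We obtain $g_0=\Sigma-1$.

\emph{Step 3.} Let $\eta$ be a primitive $\ell$th root of unity, and let $v=\mathrm{diag}(1,\eta,\dots,\eta^{\ell-1})$. A cyclic permutation matrix multiplies $v$ by $\eta$ under conjugation. So it gives a subgroup $\mu\subset H$ of order $\ell$ that fixes $v$ and maps injectively to both $G$ and $\Gm$. Choose an isomorphism $\phi:C\to\mu$. Restrict~\eqref{eqn:expand} to the point $v$ and to the subgroup $(\phi,\mathrm{id}):C\to H\times C$.

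The stalk of $\bG_\varnothing$ at $v$ is, up to shift, the permutation module on the $W$-torsor $\Omega=\pi_\varnothing^{-1}(v)$. The group $\mu$ acts on $\Omega$ by nontrivial torsor automorphisms. All $\ell$-cycles are conjugate, so the fixed set $\Omega^C$ of the diagonal action is nonempty. It is a torsor for the centralizer $C\subset W$. In particular, $kC$ acts faithfully on $k\Omega^C$. We also have
\[
\hat\bH^{2i}(C;\End(k\Omega))=t^i\End(k\Omega^C).
\]

In this group the transfer term vanishes, and $\hbar$ becomes $at$ for some $a\in\F_\ell^\times$. As $\phi$ varies, every $a$ occurs. The standard representation of $G$ restricts to the regular representation of $C$, whose total Chern class is $\prod_{y\in\F_\ell}(1+yt)=1-t^{\ell-1}$. Hence, for all $a\in\F_\ell^\times$,
\[
\sum_{j=0}^ia^{i-j}g_j=\begin{cases}0&\text{if $i<\ell-1$,}\\-1&\text{if $i=\ell-1$.}\end{cases}
\]
If $i<\ell-1$, the left side is a polynomial in $a$ with more roots than its degree, so $g_i=0$. If $i=\ell-1$, summing over $a$ gives $g_0+g_{\ell-1}=-1$. By Step~2, $g_{\ell-1}=-\Sigma$.
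\end{proof}

We now transfer this information to a simple perverse sheaf. Let $D$ be the simple head of the projective $A$-module $\Hom_W(Y,k)$, and let $\IC=\Psi D$. This is the intersection cohomology complex of the regular orbit. Let $e\in A$ be the idempotent for $I=\varnothing$.

The algebra $A$ is Morita equivalent to the Schur algebra $S(\ell,\ell)$, and $D$ corresponds to the Frobenius twist of the standard representation. We use the following known properties~\cite{xi,ja}.
\begin{itemize}
\item We have $De=0$, and $A$ has global dimension $2\ell-2$.
\item The only nonzero $\Ext_A^{2\ell-2}$ between simple modules is $\Ext_A^{2\ell-2}(D,D)$, and it is one-dimensional.
\end{itemize}

\begin{prop}\label{prop:cusp}
The natural map $\Ext^n_A(D,D)\to\Hom^n_G(\IC,\IC)$ is an isomorphism for $n\le2\ell-2$. If $f\in\bH^{2\ell-2}(BG;k)$ involves $c_{\ell-1}$ with nonzero coefficient, then $f$ acts on $\IC$ by a nonzero class.
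\end{prop}
\begin{proof}
For $0<j<\ell$, the $kW$-module $S^j$ is projective. So $\la S^j\ra$ is a summand of a sum of copies of the projective bimodule $\la kW\ra\simeq Ae\otimes_keA$. By Proposition~\ref{prop:ext},
\[
\tau_{\le2\ell-2}\cE_G\simeq A\oplus\bigoplus_{0<j<\ell}\la S^j\ra[-2j].
\]
Since $De=0$, the functor $D\otimes_A^L-$ kills every summand but $A$. It also sends $\tau_{\ge2\ell}\cE_G$ to a complex in degrees at least $2\ell$, because each $\la S^j\ra$ is projective as a left module. The first assertion follows from the equivariant form of~\eqref{eqn:rhom}.

The class $f$ defines a morphism of bimodules $A\to\cE_G[2\ell-2]$. Its component in the summand $A$ is a Hochschild class $\delta\in\Ext^{2\ell-2}_{A\otimes A^{\rm op}}(A,A)$, and $f$ acts on $\IC$ by the evaluation of $\delta$ at $D$.

Multiply by $e$ on both sides, and take $C$-cohomology. The projection onto $A$ gives a left inverse $R_G^{2\ell-2}\to\bH^{2\ell-2}(C;kW)$ of $\iota$ that kills transfers. It sends $f$ to the restriction of $\delta$. By Proposition~\ref{prop:chern}, this restriction is a nonzero multiple of $t^{\ell-1}\Sigma$. So $\delta\ne0$.

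By Happel's description of the minimal bimodule resolution~\cite[\S1.5]{ha}, the last term of that resolution is $Ae_D\otimes e_DA$, in degree $2\ell-2$. Here $e_D$ is a primitive idempotent for $D$, so $e_DAe_D=\End_W(k)=k$. The Hochschild group in this degree is thus a quotient of $k$. Tensoring the resolution with $D$ gives the minimal resolution of $D$, so a nonzero Hochschild class evaluates to a nonzero element of $\Ext^{2\ell-2}_A(D,D)$.
\end{proof}

\section{Optimality of the Bound}\label{sect:optimal}

In this section, $G$ is one of $\GL_m$, $\mathrm{SO}_{2m+1}$, $\mathrm{Sp}_{2m}$ and $\mathrm{SO}_{2m}$, with $m\ge\ell$. Its center need not be connected; the category $\Spr$ is that of the adjoint group.

We use the following observation. For a Levi subgroup $M$, induction is linear over $\bH^\bullet(BG)$. So if $f\in\bH^\bullet(BM)$ lies in the ideal generated by $\bH^{>0}(BG)$, the morphism $\Ind(f\cdot\mathrm{id})$ vanishes after forgetting $G$-equivariance.

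\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Write $m=r\ell+b$, and let
\[
M=\GL_\ell^{\,r}\times\Gm^b,\qquad X=\IC^{\boxtimes r},\qquad F=\Ind X .
\]
By~\eqref{eqn:ind}, $F$ lies in $\Spr$, and $\hPhi F=\up(D^{\boxtimes r})$.

Let $c^{(j)}(z)$ be the Chern polynomial of the $j$th factor $\GL_\ell$. Put $\theta_j(z)=c^{(j)}(z)$ if $\epsilon=1$, and $\theta_j(z)=c^{(j)}(z)c^{(j)}(-z)$ if $\epsilon=2$. The Chern polynomial $c^G(z)$ of the standard representation of $G$ restricts on $M$ to $g(z)\prod_j\theta_j(z)$, where $g$ has degree at most $\epsilon b<\ell-1$. Let $f$ be the coefficient of $z^{\ell-1}$ in
\[
\prod_j\theta_j(z)^{-1}=g(z)\,c^G(z)^{-1}.
\]
The right-hand side shows that $f$ lies in the ideal generated by $\bH^{>0}(BG)$. The left-hand side shows that $f$ is a polynomial in the $c^{(j)}_i$, in which $c^{(1)}_{\ell-1}$ has coefficient $-\epsilon\neq0$.

By Proposition~\ref{prop:cusp} and the K\"unneth formula, $f$ acts on $X$ by a nonzero Yoneda class $\delta\in\Ext^{2\ell-2}_{A_M}(D^{\boxtimes r},D^{\boxtimes r})$. The class $\up\delta\in E^{2\ell-2,0}(F,F)$ is nonzero, since the identity is a summand of $\dn\up$. Its image in $\Hom^{2\ell-2}(F,F)$ is $\Ind(f\cdot\mathrm{id})$, which is zero.

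So the spectral sequence of Theorem~\ref{thm:main}(1) has a nonzero differential from total degree $2\ell-3$ to total degree $2\ell-2$. This gives both strict inequalities.
\end{proof}

\begin{rmk}
For $G=\GL_2$ and $\ell=2$, the failure can be checked directly. Here $\cN=\C^2/\{\pm1\}$, and the stalk of $\IC$ at $0$ has Euler characteristic $0$. A nontrivial self-extension of $\IC$ would be the intermediate extension of the regular representation of $\Z/2$. That is the direct image of the shifted constant sheaf on $\C^2$, whose stalk at $0$ has Euler characteristic $1$. So $\Hom^1(\IC,\IC)=0$. On the other hand, $\sH^2$ has the resolution $A\to Ae\otimes eA$, which gives $E^{-1,2}(\IC,\IC)=k$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:nonformal}]
Let $\cE'=\RHom(\bG_\varnothing,\bG_\varnothing)$, which is the dg algebra in question by Lemma~\ref{lem:restrict}. If it is formal, there is a morphism $\rho:\cE'\to kW$ in the homotopy category of dg algebras inducing the identity on $H^0$. Since $kW\simeq\tau_{\le0}\cE'$, the morphism $\rho$ is a left inverse of the structure map $kW\to\cE'$. We derive a contradiction.

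Let $M=\GL_\ell\times\Gm^{m-\ell}$, let $C\subset W_M$ be as in Section~\ref{sect:chern}, and put $R=\bH^\bullet(C;\cE')$. The centralizer $Z$ of $C$ in $W$ has a homomorphism to $C$ that is the identity on $C$. Using $\rho$, we obtain a ring homomorphism
\[
\psi:R\to\hat\bH^\bullet(C;kW)=\hat\bH^\bullet(C;k)\otimes kZ\to\hat\bH^\bullet(C;k)\otimes kC .
\]
It kills transfers. It is invariant under conjugation by $Z\subset R^0$, since its target is graded commutative.

Induction from $M$ gives classes $y_j\in R^2$, one for each factor $\Gm$. The power sum of degree $\ell-1$ in the $m$ coordinates of $\ft$ comes from $\bH^\bullet(BG;k)$, as $\ell$ is odd. So it vanishes in $R$. For $\GL_\ell$, Newton's identities show that this power sum equals $c_{\ell-1}$ modulo $c_1,\dots,c_{\ell-2}$. Proposition~\ref{prop:chern} therefore gives
\begin{equation}\label{eqn:contra}
\sum_j\psi(y_j)^{\ell-1}=t^{\ell-1}\Sigma\ne0 .
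\end{equation}
In type $A$, the first Chern class similarly gives $\sum_j\psi(y_j)=0$.

We claim that $wy_jw^{-1}=w(y_j)$ for $w\in Z$, where on the right $w$ acts by signed permutations of the $y_j$. This holds in $H^2(\cE')$, as one sees from~\eqref{eqn:generic}. So the difference lies in the image of $\bH^2(C;kW)$, which is fixed by the Galois element $\sigma$ of Lemma~\ref{lem:weights}. But $\sigma$ multiplies the difference by $\zeta\neq1$. This proves the claim.

In type $A$, it follows that all $\psi(y_j)$ equal a single element $y$, with $(m-\ell)y=0$. The left-hand side of~\eqref{eqn:contra} is then $(m-\ell)y^{\ell-1}=0$.

In the other types, each $y_j$ is negated by an element of $Z$. In types $B$ and $C$, change one sign. In type $D$, change two signs if $m\ge\ell+2$, and use $-1\in W$ if $m=\ell+1$. So every $\psi(y_j)$ is zero.

In all cases, this contradicts~\eqref{eqn:contra}.
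\end{proof}

\end{document}
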